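\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\sss}{\mathbb S}
\newcommand{\fff}{\mathbb F}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\pCM}{\underline{\mathrm{CM}}}
\newcommand{\pEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\fmod}{mod}

\title{\bf Log-concavity in triangulated categories and rigid Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iyama and Yoshino's classification of rigid Cohen-Macaulay modules over two Veronese subrings. Rigidity forces a sequence of dimensions, indexed by all integers, to be strictly log-concave wherever it is positive. Such a sequence has a zero, and the zero identifies the module.
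\end{abstract}

\begin{center}{\bf Contents}\end{center}
\begin{itemize}
\item[1] Introduction
\item[2] Rigid objects and log-concavity
\item[3] Veronese subrings
\item[4] Proof of Theorems \ref{main1} and \ref{main2}
\item[5] Cluster tilting subcategories and Kronecker modules
\end{itemize}

\section{Introduction}

Quotient singularities of dimension at least three usually have too many Cohen-Macaulay modules to list. The modules without self-extensions are far fewer, and Iyama and Yoshino \cite{IY} determined them for two Veronese subrings. The three dimensional case was announced in \cite{Y2}.

Several proofs of their result are known. The original one develops cluster tilting theory and mutation, passes to modules over a Kronecker algebra, and applies Kac's theorem \cite{Kac}. Keller and Reiten \cite{KR2} treated the first ring by recognizing its stable category as a cluster category. Keller, Murfet and Van den Bergh \cite{KMV} described the stable categories of both rings as orbit categories, in one approach through Orlov's theorem. The most elementary proof we know is due to Faenzi \cite{F}. It uses Beilinson's theorem, Kac's theorem and the cohomology of Fibonacci bundles. It concerns graded modules, and reaches the complete rings through the gradability of rigid modules proved in \cite{KMV}.

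Each of these proofs first describes a large class of modules by linear algebra, and then appeals to the classification of rigid representations of a quiver. We omit both steps. Apart from basic commutative algebra, our proof needs the Koszul complex and Auslander-Reiten duality.

\vskip1em
Let us state the results. Fix a field $k$ and an integer $n\ge2$, and put $S=k[[x_1,\ldots,x_d]]$. For $j\in\Z/n\Z$, let $S_j$ consist of the power series all of whose monomials have degree congruent to $j$ modulo $n$. Put $R=S_0$.

\begin{defn}
We say that $X$ is {\it rigid} when $\Ext^1_R(X,X)=0$ if $X$ is an $R$-module, and when $\Hom(X,X[1])=0$ if $X$ is an object of a triangulated category.
\end{defn}

We consider two cases.
\begin{itemize}
\item[(1)] $d=3$ and $n=3$.
\item[(2)] $d=4$ and $n=2$.
\end{itemize}
In \cite{IY} the field is algebraically closed of characteristic zero. Then $R$ is the invariant ring of the group of scalar matrices of order $n$, and the $S_j$ are the modules of semi-invariants. We need no hypothesis on $k$.

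\begin{thm}[{\cite[1.2]{IY}}]\label{main1}
In case $(1)$, put $M_{2i}=\Omega^i_RS_1$ and $M_{2i+1}=\Omega^i_RS_2$ for $i\in\Z$. Up to isomorphism, the rigid maximal Cohen-Macaulay $R$-modules are precisely
$$R^a\oplus M_i^b\oplus M_{i+1}^c\qquad(i\in\Z,\ \ a,b,c\ge0).$$
\end{thm}

\begin{thm}[{\cite[1.3]{IY}}]\label{main2}
In case $(2)$, put $M_i=\Omega^i_RS_1$ for $i\in\Z$. Up to isomorphism, the rigid maximal Cohen-Macaulay $R$-modules are precisely
$$R^a\oplus M_i^b\qquad(i\in\Z,\ \ a,b\ge0).$$
\end{thm}

One argument covers both cases. Let $X$ be rigid, indecomposable and not free, and let $h_i$ be the dimension of the space of stable morphisms from $X$ to $M_i$. A single triangle shows that
$$h_{i-1}h_{i+1}<h_i^2\qquad\mbox{whenever }h_i>0.$$
This is impossible where $h_i$ is smallest, so some $h_i$ is zero. Duality then shows that $X$ is one of the $M_j$.

The inequality and its use are what we believe to be new. The ingredients have the following sources. The Koszul sequences in Section 4 and the computation of stable endomorphism rings are in \cite[Section 9]{IY}. The resulting triangles are Auslander-Reiten triangles \cite[7.4, 7.5]{IY}, and \ref{split} is a form of the usual derivation of the almost split property from Serre duality (cf.\ \cite{RV}). The cone of a universal morphism is the basic construction in the mutation theory of \cite{GR}. Rigidity enters through a surjection of morphism spaces, as it does in \cite[5.3, 6.2]{IY} and \cite{DK}. All of these steps are proved below.

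Section 2 contains the argument, in the setting of a triangulated category. Section 3 collects standard properties of $R$, and Section 4 deduces the two theorems. Section 5 is not needed for them. It recovers the further assertions in the stronger versions \cite[9.1, 9.3]{IY}.

\vskip1em
\begin{center}{\bf Conventions}\end{center}

Triangulated categories are $k$-linear and Krull-Schmidt, with finite dimensional morphism spaces $(X,Y)$. The composite of $f\in(X,Y)$ and $g\in(Y,Z)$ is written $fg$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. The smallest one containing $X$ is $\add X$, and $[X]$ is the ideal of morphisms factoring through $\add X$.

A {\it Serre functor} is a $k$-linear autoequivalence $\sss$ together with a functorial isomorphism $(X,Y)\simeq D(Y,\sss X)$, where $D=\Hom_k(-,k)$. By Yoneda's lemma, each object $L$ then has a linear form $t:(L,\sss L)\to k$ such that
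\begin{equation}\label{pairing}
(L,Z)\times(Z,\sss L)\longrightarrow k,\qquad(f,g)\longmapsto t(fg)
\end{equation}
is a perfect pairing for every $Z$.

\section{Rigid objects and log-concavity}

In this section $\T$ denotes a triangulated category with a Serre functor $\sss$. We fix $s\in\{1,2\}$, an integer $m\ge3$, and objects $M_i$ ($i\in\Z$) with the following properties.
\begin{itemize}
\item[(M1)] $\End_{\T}(M_i)=k$, \ $M_i[1]\simeq M_{i-s}$ \ and \ $\sss M_i\simeq M_{i-s-2}$ for every $i$.
\item[(M2)] For every $i$ there is a triangle $M_{i-1}\to M_i^m\to M_{i+1}\to M_{i-1}[1]$.
\item[(M3)] If $(X,M_i)=0$ for all $i\ll0$, then $X=0$.
\end{itemize}
For $X\in\T$ we put
$$h_i(X):=\dim_k(X,M_i).$$
These conditions already determine which morphism spaces between the $M_i$ vanish.

\begin{lemma}\label{table}
\begin{itemize}
\item[(1)] $(M_j,M_i)=0$ if and only if $1\le j-i\le s+1$. Moreover, $h_i(M_j)>1$ for $i>j$, so the $M_i$ are pairwise non-isomorphic.
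\item[(2)] $(M_j,M_i[1])=0$ if and only if $-1\le i-j\le s-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $h_i=h_i(M_j)$. Applying $(M_j,-)$ to (M2) gives
\begin{equation}\label{convex}
h_{i-1}+h_{i+1}\ge3h_i\qquad(i\in\Z).
\end{equation}
By (M1) and Serre duality, $h_{j-s-2}=h_j=1$. Choose $i$ strictly between $j-s-2$ and $j$ with $h_i$ as large as possible. If $h_i\ge1$, then $h_{i\pm1}\le h_i$, which contradicts (\ref{convex}). Hence $h_{j-s-1}=\cdots=h_{j-1}=0$.

By (\ref{convex}), $h_{i-1}<h_i$ implies $h_i<h_{i+1}$, and $h_{i+1}<h_i$ implies $h_i<h_{i-1}$. Therefore $1=h_j<h_{j+1}<\cdots$ and $1=h_{j-s-2}<h_{j-s-3}<\cdots$.

(2) This is (1) for $M_i[1]\simeq M_{i-s}$.
\end{proof}

Next we show that a zero of the sequence $h_i(Z)$ produces direct summands.

\begin{lemma}\label{split}
Let $Z\in\T$ satisfy $h_i(Z)=0$.
\begin{itemize}
\item[(1)] $M_{i+1}^e$ is a direct summand of $Z[1]$, where $e=h_{i-1}(Z)$.
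\item[(2)] If $Z$ is indecomposable, then $Z\simeq M_j$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $L:=M_{i+1}[-1]\simeq M_{i+1+s}$. By (M1) we may identify $\sss L$ with $M_{i-1}$, so (M2) gives a triangle
$$L\stackrel{w}{\longrightarrow}\sss L\longrightarrow M_i^m\longrightarrow L[1].$$
Take bases $f_1,\ldots,f_e$ of $(L,Z)$ and $g_1,\ldots,g_e$ of $(Z,\sss L)$ which are dual under (\ref{pairing}). Since $(Z,M_i)=0$, we can write $g_q=g'_qw$ with $g'_q\in(Z,L)$. Each $f_pg'_q$ is a scalar $c_{pq}\in\End_{\T}(L)=k$, and
$$c_{pq}\,t(w)=t(f_pg_q)=\delta_{pq}.$$
Thus the composite $L^e\to Z\to L^e$ given by the $f_p$ and the $g'_q$ is invertible. So $L^e$ is a direct summand of $Z$.

(2) By (M3) there is a largest $\ell<i$ with $h_\ell(Z)\ne0$. Then $h_{\ell+1}(Z)=0$, and (1) gives $Z[1]\simeq M_{\ell+2}$. Hence $Z\simeq M_{\ell+2+s}$.
\end{proof}

The following inequality takes the place of Kac's theorem.

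\begin{prop}\label{logconcave}
If $X\in\T$ is rigid and $h_i(X)>0$, then
$$h_{i-1}(X)\,h_{i+1}(X)<h_i(X)^2.$$
\end{prop}

\begin{proof}
Put $B:=M_i^{h_i(X)}$, and take a triangle
$$Z\longrightarrow X\stackrel{u}{\longrightarrow}B\longrightarrow Z[1]$$
in which the components of $u$ form a basis of $(X,M_i)$. By \ref{table} we have exact sequences
\begin{gather*}
(B,M_i)\stackrel{u\cdot}{\longrightarrow}(X,M_i)\longrightarrow(Z,M_i)\longrightarrow(B[-1],M_i)=0,\\
0=(B,M_{i-1})\longrightarrow(X,M_{i-1})\longrightarrow(Z,M_{i-1}).
\end{gather*}
The map $u\cdot$ is surjective, so $h_i(Z)=0$. The second sequence gives $h_{i-1}(Z)\ge h_{i-1}(X)$. By \ref{split}(1), $Z[1]$ has $M_{i+1}^{h_{i-1}(X)}$ as a direct summand. Hence
$$h_{i-1}(X)\,h_{i+1}(X)\le\dim_k(X,Z[1]).$$
Since $X$ is rigid, we also have an exact sequence
$$(X,B)\longrightarrow(X,Z[1])\longrightarrow(X,X[1])=0.$$
Its first map kills $u\ne0$. Thus $\dim_k(X,Z[1])<\dim_k(X,B)=h_i(X)^2$.
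\end{proof}

We arrive at the classification in $\T$.

\begin{thm}\label{abstract}
An object of $\T$ is rigid if and only if it belongs to $\C_i:=\add(M_i\oplus M_{i+s-1})$ for some $i\in\Z$.
\end{thm}

\begin{proof}
Let $X$ be indecomposable and rigid, and choose $i\in\Z$ with $h_i(X)$ as small as possible. Then $h_{i-1}(X)h_{i+1}(X)\ge h_i(X)^2$, so $h_i(X)=0$ by \ref{logconcave}. By \ref{split}(2), $X$ is one of the $M_j$.

Consequently every rigid object is a direct sum of objects $M_j$. By \ref{table}(2) and $s\le2$, such a sum is rigid exactly when any two of its indices differ by at most $s-1$.
\end{proof}

\section{Veronese subrings}

From now on $R$ and $S$ are as in case (1) or (2) of the introduction. It is well known that $R$ is a complete Gorenstein normal local domain of dimension $d$ with an isolated singularity, and that each $S_j$ is a maximal Cohen-Macaulay $R$-module of rank one.

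We recall why this holds in every characteristic. The module $S_j$ is free over $k[[x_1^n,\ldots,x_d^n]]$, with a basis consisting of its monomials whose exponents are all less than $n$. It has rank one over $R$ because $x_1^{n-j}S_j\subset R$ for $0\le j<n$. Since $n$ divides $d$, each basis monomial of $R$ divides $(x_1\cdots x_d)^{n-1}$ in $R$. So $R/(x_1^n,\ldots,x_d^n)$ has a simple socle, and $R$ is Gorenstein. The regular ring $S[1/x_i]$ is free over $R[1/x_i^n]$ with basis $1,x_i,\ldots,x_i^{n-1}$, so $R[1/x_i^n]$ is regular. Thus the singularity is isolated, and $R$ is normal by Serre's criterion.

Let $\CM(R)$ be the category of maximal Cohen-Macaulay $R$-modules, and let $\pCM(R)=\CM(R)/[R]$. This is a triangulated category with $[1]=\Omega_R^{-1}$ \cite[I.2.6]{H}. Short exact sequences in $\CM(R)$ induce triangles, and $\Ext^p_R(X,Y)\simeq(X,Y[p])$ for $p>0$. For $i\in\Z$ we take $\Omega^i_RX$ to be the module without non-zero free summands which represents $X[-i]$. By the Krull-Schmidt theorem, two such modules are isomorphic in $\CM(R)$ if they are isomorphic in $\pCM(R)$.

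We quote the classical Auslander-Reiten duality \cite[I.8.8, III.1.8]{A}; see also \cite[3.10]{Y1} and \cite[Section 3]{Mu}. It is often stated with the Matlis dual, which agrees with $D$ on modules of finite length.

\begin{thm}[Auslander]\label{duality}
Let $A$ be a complete Gorenstein local $k$-algebra of dimension $d$ with residue field $k$ and an isolated singularity. Then $\pCM(A)$ has finite dimensional morphism spaces, and $[d-1]$ is a Serre functor of $\pCM(A)$.
\end{thm}

Two elementary observations are needed as well.

\begin{lemma}\label{ring}
\begin{itemize}
\item[(1)] $\pEnd_R(S_j)=k$ for $0<j<n$.
\item[(2)] If $X\in\CM(R)$ satisfies $\Ext^p_R(X,S)=0$ for all $p\gg0$, then $X$ is free.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $R$ is normal and $S_j$ is isomorphic to a non-zero ideal, $\End_R(S_j)=R$. The maximal ideal of $R$ is generated by the monomials of degree $n$. Each of them is a product of monomials of degrees $n-j$ and $j$, so multiplication by it factors as $S_j\to R\to S_j$. Thus $\pEnd_R(S_j)$ is a quotient of $k$. It is non-zero because $S_j$ has rank one and is not cyclic, hence is not free.

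(2) The Koszul complex is a finite resolution of $k$ by free $S$-modules. Hence $\Ext^p_R(X,k)=0$ for $p\gg0$, and $X$ has finite projective dimension. By the Auslander-Buchsbaum formula it is free.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Put $\T:=\pCM(R)$, and let $M_i$ be the modules defined in \ref{main1} and \ref{main2}. Put $(s,m):=(2,3)$ in case (1), and $(s,m):=(1,6)$ in case (2).

\begin{prop}\label{check}
The objects $M_i$ of $\T$ satisfy {\rm(M1)}, {\rm(M2)} and {\rm(M3)}.
\end{prop}

\begin{proof}
(M1) We have $M_i[1]\simeq M_{i-s}$ by definition, and $\End_{\T}(M_i)=k$ by \ref{ring}(1). In both cases $s(d-1)=s+2$, so \ref{duality} gives $\sss M_i\simeq M_{i-s-2}$.

(M2) The Koszul complex of $x_1,\ldots,x_d$ over $S$ is a direct sum of complexes of $R$-modules indexed by $j\in\Z/n\Z$. The $j$-th summand has $S_{j-p}^{\binom dp}$ in homological degree $p$, and it is exact for $j\ne0$. All its kernels are then maximal Cohen-Macaulay by the depth lemma.

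In case (1), the summands for $j=1,2$ are
\begin{gather*}
0\to S_1\to S_2^3\to R^3\to S_1\to0,\\
0\to S_2\to R^3\to S_1^3\to S_2\to0.
\end{gather*}
They give triangles $S_1\to S_2^3\to S_1[-1]\to S_1[1]$ and $S_2[1]\to S_1^3\to S_2\to S_2[2]$. These are (M2) for $i=1$ and $i=0$.

In case (2), the summand for $j=1$ is
$$0\to S_1\to R^4\to S_1^6\to R^4\to S_1\to0.$$
It gives a triangle $S_1[1]\to S_1^6\to S_1[-1]\to S_1[2]$, which is (M2) for $i=0$. In both cases the remaining triangles are obtained by shifting.

(M3) Assume $(X,M_i)=0$ for $i\ll0$. In $\T$ we have $S[p]\simeq M_{-sp}\oplus\cdots\oplus M_{-sp+s-1}$. Hence $\Ext^p_R(X,S)=0$ for $p\gg0$, and $X=0$ in $\T$ by \ref{ring}(2).
\end{proof}

\begin{proof}[\bf Proof of \ref{main1} and \ref{main2}]
A module in $\CM(R)$ is rigid if and only if it is rigid as an object of $\T$. By \ref{abstract} and \ref{check}, this means that for some $i$ it is isomorphic in $\T$ to $M_i^b\oplus M_{i+1}^c$ in case (1), and to $M_i^b$ in case (2). Restoring the free summand gives the two lists.
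\end{proof}

\section{Cluster tilting subcategories and Kronecker modules}

We keep the notation of Section 4. A functorially finite subcategory $\C$ of $\T$ is {\it $(d-1)$-cluster tilting} if it coincides with both of
\begin{gather*}
\{X\in\T\mid(X,\C[p])=0\ \ (0<p<d-1)\},\\
\{X\in\T\mid(\C,X[p])=0\ \ (0<p<d-1)\}.
\end{gather*}
These two subcategories are equal by \ref{duality}, and we write $\C'$ for them.

Besides the classification, \cite[9.1, 9.3]{IY} contain the three assertions below. They now follow quickly. The proof of (3) is the standard argument of \cite{BMR,KR1} and \cite[6.2]{IY}, applied to a triangle like that in \cite[3.4.1]{KMV}.

\begin{thm}
\begin{itemize}
\item[(1)] The modules $M_i$ $(i\in\Z)$ are pairwise non-isomorphic.
\item[(2)] The $(d-1)$-cluster tilting subcategories of $\T$ are precisely the $\C_i$ $(i\in\Z)$.
\item[(3)] $\CM(R)/[S]$ is equivalent to the category $\fmod H$ of finite dimensional modules over $H=\left(\begin{smallmatrix}k&k^m\\0&k\end{smallmatrix}\right)$.
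\end{itemize}
\end{thm}

\begin{proof}
(1) This is part of \ref{table}(1).

(2) The subcategory $\C_i$ has an additive generator, so it is functorially finite. By \ref{split}(2), every indecomposable object of $\C_i'$ is some $M_j$. By \ref{table}, $M_j\in\C_i'$ if and only if $i\le j\le i+s-1$. Thus $\C_i'=\C_i$.

Conversely, let $\C=\C'$. All objects of $\C$ are rigid, so $\C\subset\C_i$ for some $i$ by \ref{abstract}. Then $\C_i=\C_i'\subset\C'=\C$.

(3) Put $P:=M_0\oplus M_1$, and note that $S\in\add P$ in $\T$. By \ref{table} we have $(M_1,M_0)=0$, and applying $(M_0,-)$ to (M2) for $i=0$ gives $(M_0,M_1)\simeq k^m$. So $\End_{\T}(P)\simeq H$, and we have a functor $\fff:=(P,-):\T\to\fmod H$.

If $Z$ is indecomposable and $\fff Z=0$, then $Z$ is some $M_j$ by Serre duality and \ref{split}(2). By \ref{table}, $\fff M_j=0$ if and only if $-s\le j\le-1$. Hence the objects killed by $\fff$ are those of $\add S[1]$.

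For $X\in\T$, take a triangle
$$P_1\longrightarrow P_0=M_0^a\oplus M_1^b\stackrel{v}{\longrightarrow}X\longrightarrow P_1[1],$$
where $v$ is given by bases of $(M_0,X)$ and $(M_1,X)$. Then $\fff v$ is surjective. The map $\fff(v[1])$ is the direct sum of the maps $(M_\ell,P_0)\to(M_\ell,X)$ for $\ell=s,s+1$. For $\ell\ge2$ the source is zero by \ref{table}, and for $\ell=1$ the map is bijective by the choice of $v$. So $\fff(v[1])$ is injective, and $\fff(P_1[1])=0$.

It follows that $P_1\in\add S$, and that $\fff P_1\to\fff P_0\to\fff X\to0$ is a projective presentation. For $Y\in\T$ we obtain
$$\Hom_H(\fff X,\fff Y)\simeq\ker\bigl((P_0,Y)\to(P_1,Y)\bigr)\simeq\mathrm{coker}\bigl((P_1[1],Y)\to(X,Y)\bigr).$$
Thus $\fff$ induces a fully faithful functor $\T/[S[1]]\to\fmod H$.

The radical of $H$ is a direct sum of copies of the simple projective module $\fff M_0$. So every $N\in\fmod H$ is the cokernel of $\fff f$ for some $f:M_0^c\to Q$ with $Q\in\add P$. Since $\fff(M_0[1])=0$, the cone of $f$ is sent to $N$. Therefore
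$$\CM(R)/[S]=\T/[S]\simeq\T/[S[1]]\simeq\fmod H.\qedhere$$
\end{proof}

\end{document}
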